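\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gen}{span}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\psd}{\mathcal M_d^+}
\newcommand{\pd}{\mathcal Gl(d)^+}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ua}{^\uparrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

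\title{\bf Log-majorization balls and\\ optimal perturbations of frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a frame $\cF$ for $\C^d$ and a set of admissible invertible operators, we look for an admissible $V$ such that the spectrum of the frame operator of $V\cdot\cF$ is least for submajorization. Massey, Ruiz and Stojanoff solved this problem under the constraints $\|V^*V-I\|\le\delta$ and $\det V^*V\ge s$. We determine the constraints for which their theorem holds. Let $d\ge3$, and assume only that the admissible operators, or their inverses, are uniformly bounded. Then every frame has an optimal perturbation, unique up to a unitary factor, if and only if the set of admissible matrices $V^*V$ contains a log-majorization ball and each of its elements dominates an element of that ball. The optimum is then given by an explicit formula. For every other convex constraint of this kind there is a frame for which the frame potential and the total energy have no common minimizer. The main tool is a rigidity theorem for principal minors, which fails for $d=2$.
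\end{abstract}

\tableofcontents

\section{Introduction}

A family $\cF=\{f_j\}_{j\in\I_n}$, where $\I_n=\{1,\dots,n\}$, is a frame for $\C^d$ if it spans this space. Its numerical behaviour is governed by the eigenvalues of the frame operator $S_\cF=\sum_j f_j\otimes f_j$. A common way to measure this behaviour is through convex potentials $\tr h(S_\cF)$, such as the frame potential $\tr S_\cF^2$ of Benedetto and Fickus \cite{BF}. Submajorization of the eigenvalues compares all increasing convex potentials at once. Since it is not a total order, a design problem need not have a least solution for it.

The frames with the same linear relations as $\cF$ are those of the form $V\cdot\cF=\{Vf_j\}_{j\in\I_n}$ with $V$ invertible (see \cite{Bal}). Massey, Ruiz and Stojanoff \cite[Theorems 5.2 and 5.5]{MRS} proved that, among the operators with
\begin{equation}\label{eq MRS}
\|V^*V-I\|\le\delta\qquad\text{and}\qquad \det V^*V\ge s,
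\end{equation}
there is one for which the spectrum of $S_{V\cdot\cF}$ is least for submajorization. They computed this spectrum and described the optimal operators, and they also treated expansive operators with fixed determinant. Their proof rests on the multiplicative Lidskii inequality \cite{LiMat} and its case of equality, which solve the same problem when the singular values of $V$ are prescribed.

Later work on the multiplicative problem includes the study of global and local extrema on unitary orbits in \cite{BC,CRR}, and a comparison of nearest and best structured preconditioners in \cite{Li}. In the additive setting, the distance to the convex hull of an orbit was found by Li and Tsing \cite{LT} and by Holmes and Tam \cite{HT}; see also \cite{BMRR}. Noferini and Poloni \cite{NP} consider sets of matrices that have a nearest point for all unitarily invariant norms at once, and relate its uniqueness to convexity. For vectors, a converse is known: Schoot Uiterkamp \cite{SU} proved that the compact convex subsets of $\R^d$ all of whose translates have a least majorized element are the base polytopes of submodular functions.

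In this paper we replace \eqref{eq MRS} by $V^*V\in\cK$, where $\cK$ is an arbitrary set of positive definite matrices, and we ask for which $\cK$ the theorem of \cite{MRS} remains true. We do not assume that $\cK$ is unitarily invariant, convex or closed. Suppose that $d\ge3$ and that $\cK$ or $\cK^{-1}$ is bounded. Our main result, Theorem \ref{main}, says that every frame has exactly one optimal $V^*V\in\cK$ if and only if
\[
\cB\subseteq\cK\subseteq\{X: X\ge Y\text{ for some }Y\in\cB\},
\qquad\text{where}\quad \cB=\{X:\la(A^{-1}X)\prec_{\log}\ga\},
\]
for some positive definite $A$ and some positive vector $\ga$. The constraint \eqref{eq MRS} corresponds to $A=I$ and a particular $\ga$. Even if uniqueness is not required, $\cK$ must contain the whole orbit $\{X:\la\ua(A^{-1}X)=\ga\ua\}$. So the unitary symmetry on which Lidskii's inequality relies is forced by the existence of optimal perturbations. In particular, nontrivial bounded classes of diagonal, block diagonal or Toeplitz matrices never qualify. We also give a criterion that needs no assumption on $d$ or on boundedness, and that involves only the potentials $\tr S_\cF$ and $\tr S_\cF^2$.

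The sufficiency of the condition is a multiplicative counterpart of \cite{LT}, and its proof is short. Most of the work goes into the converse, which has two main steps. First, an envelope argument shows that optimality for submajorization, if it can be achieved for every frame, improves to optimality for weak log-majorization. It follows that along every flag of subspaces the principal minors can be minimized simultaneously, in analogy with the greedy property of polymatroids used in \cite{SU}. Second, we show that this property produces a collineation of the projective plane. The idea of using collineations to detect a Hermitian form comes from the Blaschke--Kakutani characterization of ellipsoids and its complex version \cite{Kak,Boh}. Here there is no convex body, and the collineation is at first defined only almost everywhere.

Section \ref{sec prel} fixes the notation, and Section \ref{sec prob} states the problem. In Section \ref{sec opt} we solve the matrix model, return to frames, and show by examples that the hypotheses cannot be dropped. The rigidity theorem for principal minors is proved in the Appendix (Section \ref{sec app}).

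\section{Preliminaries}\label{sec prel}

The facts from matrix analysis recalled here can be found in \cite{Bat}.

\subsection{General notations}

We write $\mathcal H(d)$, $\psd$ and $\pd$ for the selfadjoint, positive semidefinite and positive definite complex $d\times d$ matrices. Inner products are linear in the first variable, and $(x\otimes y)z=\ip zy x$. The vectors $\la(X)$ and $\la\ua(X)$ list the eigenvalues of $X$ in decreasing and in increasing order; monotonicity is meant in the weak sense. For $S,X\in\pd$ we have $\la(SX)=\la(S^{1/2}XS^{1/2})$.

Given a subspace $W$ of dimension $k$, let $X_W$ be the compression of $X\in\pd$ to $W$. For any basis of $W$, the Gram determinant of the form $\ip{X\,\cdot}{\cdot}$ equals $\det X_W$ times a factor independent of $X$. By interlacing,
\begin{equation}\label{inter}
\prod_{i\le k}\la\ua_i(X)\le\det X_W\le\prod_{i\le k}\la_i(X).
\end{equation}
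Equality holds on the left (right) exactly when $W$ is spanned by eigenvectors for the $k$ smallest (largest) eigenvalues. This follows from interlacing and the case of equality in Ky Fan's principle.

\subsection{Frames and convex potentials}

For a frame $\cF$ and $h:(0,\infty)\to\R$ put $P_h(\cF)=\tr h(S_\cF)$. The choices $h(t)=t$ and $h(t)=t^2$ give the total energy $\sum_j\|f_j\|^2$ and the frame potential. For each $n\ge d$, every $S\in\pd$ is the frame operator of a frame with $n$ vectors. Since $S_{V\cdot\cF}=VS_\cF V^*$,
\begin{equation}\label{spec}
\la(S_{V\cdot\cF})=\la(S_\cF\,V^*V).
\end{equation}
For an integer $p\ge1$, the function $X\mapsto\tr(SX)^p$ is increasing and convex on $\pd$, with gradient $p\,S(XS)^{p-1}$. It is strictly convex for $p=2$.

\subsection{Submajorization and log-majorization}\label{sec maj}

For $x,y\in\R^d$ we write $x\prec_w y$ if, for each $k\in\I_d$, the sum of the $k$ largest entries of $x$ is at most the corresponding sum for $y$. If the total sums also agree, we write $x\prec y$. For positive vectors, $x\prec_{w\log}y$ and $x\prec_{\log}y$ mean $\log x\prec_w\log y$ and $\log x\prec\log y$.

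If $x\prec_w y$ and $f$ is increasing and convex, then $\sum f(x_i)\le\sum f(y_i)$. If $f$ is also strictly convex and equality holds, then $x$ is a permutation of $y$. Moreover, $x\prec_{w\log}y$ implies $x\prec_w y$. The multiplicative Lidskii inequality \cite{LiMat}, \cite[Theorem 5.1]{MRS} states that
\begin{equation}\label{lid}
\log\la(S)+\log\la\ua(X)\prec\log\la(SX)\qquad\text{for } S,X\in\pd .
\end{equation}

\section{The problem in frame theory}\label{sec prob}

Let $\cV$ be a nonempty set of invertible operators, which we regard as the admissible perturbations. By \eqref{spec}, the spectra of the frames $V\cdot\cF$ with $V\in\cV$ depend only on $S_\cF$ and on $\cK=\{V^*V:V\in\cV\}$.

\begin{fed}
Let $\cK\subseteq\pd$ be nonempty. An element $X\in\cK$ is \emph{optimal} for $S\in\pd$ if $\la(SX)\prec_w\la(SY)$ for every $Y\in\cK$. The set $\cK$ is \emph{universal} if every $S\in\pd$ has an optimal element, and \emph{strictly universal} if every $S$ has exactly one.
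\end{fed}

Given $A\in\pd$ and an increasing vector $\ga\in\R^d_{>0}$, consider the sets
\begin{align*}
\cO(A,\ga)&=\{X\in\pd:\ \la\ua(A^{-1}X)=\ga\},\\
\cB(A,\ga)&=\{X\in\pd:\ \la(A^{-1}X)\prec_{\log}\ga\},\\
\cC(A,\ga)&=\Big\{X\in\pd:\ \prod_{i\le k}\la_i\ua(A^{-1}X)\ge\ga_1\cdots\ga_k\ \text{ for } k\in\I_d\Big\}.
\end{align*}
We call $\cB(A,\ga)$ a \emph{log-majorization ball}. It contains $\cO(A,\ga)$, and it consists of the elements of least determinant in $\cC(A,\ga)$. By \eqref{inter}, $X\in\cC(A,\ga)$ if and only if
\begin{equation}\label{vol}
\det X_W\ge\ga_1\cdots\ga_k\,\det A_W\qquad\text{for every subspace $W$, where } k=\dim W.
\end{equation}
For each $W$, equality holds in \eqref{vol} for some $X\in\cO(A,\ga)$.

\begin{rem}
If $C$ is invertible, then $\la(S\,C^*XC)=\la(CSC^*X)$. Hence the congruence $\cK\mapsto C^*\cK C$ preserves the notions defined above, and it replaces $A$ by $C^*AC$ in the three sets. We shall often use a congruence to turn a given matrix into $I$.
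\end{rem}

\begin{exa}\label{exa MRS}
Let $0<\delta<1$ and $(1-\delta)^d\le s\le(1+\delta)^d$. Let $\cK$ be the set of matrices $V^*V$ satisfying \eqref{eq MRS}, and define $\ga$ by
\[
\ga_1\cdots\ga_k=\max\{(1-\delta)^k,\ s(1+\delta)^{k-d}\},\qquad k\in\I_d .
\]
Then $\ga$ is increasing, its entries lie in $[1-\delta,1+\delta]$, and their product is $s$. It follows that $\cB(I,\ga)\subseteq\cK\subseteq\cC(I,\ga)$. The set $\{X\ge I:\det X=s\}$ of \cite[Theorem 5.7]{MRS} is $\cB(I,(1,\dots,1,s))$.
\end{exa}

\section{Optimal perturbations by equivalent frames}\label{sec opt}

\subsection{The matrix model}

\begin{teo}\label{main}
Let $\cK\subseteq\pd$ be nonempty, and consider the following conditions.
\begin{enumerate}
\item[\rm(i)] $\cK$ is strictly universal.
\item[\rm(ii)] $\cK$ is universal and $\cK+\psd$ is convex.
\item[\rm(iii)] $\cK+\psd$ is convex and, for every $S\in\pd$, the functions $\tr SX$ and $\tr(SX)^2$ have a common minimizer $X$ in $\cK$.
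\item[\rm(iv)] $\cB(A,\ga)\subseteq\cK\subseteq\cC(A,\ga)$ for some $A$ and $\ga$.
\end{enumerate}
Then {\rm(iv)} $\Rightarrow$ {\rm(i)} $\Leftrightarrow$ {\rm(ii)} $\Leftrightarrow$ {\rm(iii)}.

Suppose further that $d\ge3$ and that $\cK$ or $\cK^{-1}$ is bounded. Then the four conditions are equivalent. Moreover, if $\cK$ is merely universal, there are $A$ and $\ga$ such that
\begin{equation}\label{sand}
\cO(A,\ga)\subseteq\cK\subseteq\cC(A,\ga).
\end{equation}
\end{teo}

The set $\cK+\psd$ is convex if $\cK$ is convex. It is also convex if $\cK$ is geodesically convex, because weighted geometric means are dominated by the corresponding arithmetic means.

We begin with (iv) $\Rightarrow$ (i), together with the formula for the optimum.

\begin{teo}\label{formula}
Let $\cB(A,\ga)\subseteq\cK\subseteq\cC(A,\ga)$ and $S\in\pd$. Write $A^{1/2}SA^{1/2}=\sum_i\alpha_i\,v_i\otimes v_i$, with $\{v_i\}$ an orthonormal basis and $\alpha$ decreasing. Let $(\hat z_k)$ be the least concave majorant of the sequence
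\[
z_k=\sum_{i\le k}\log(\alpha_i\ga_i),\qquad 0\le k\le d,
\]
and put $\mu_k=\exp(\hat z_k-\hat z_{k-1})$. Then
\begin{equation}\label{X0}
X_0=A^{1/2}\Big(\sum_{i\in\I_d}\frac{\mu_i}{\alpha_i}\,v_i\otimes v_i\Big)A^{1/2}
\end{equation}
belongs to $\cB(A,\ga)$ and is the only optimal element of $\cK$ for $S$. Moreover, $\la(SX_0)=\mu\prec_{w\log}\la(SX)$ for every $X\in\cK$.
\end{teo}

\begin{proof}
We may assume that $A=I$. The vector $\mu$ is decreasing, and $\hat z_k=z_k$ when $k=0$, $k=d$ or $\mu_k>\mu_{k+1}$. Put $x_i=\mu_i/\alpha_i$. If $\mu_k=\mu_{k+1}$, then $x_k\le x_{k+1}$. Otherwise $\hat z_k=z_k$, and $\hat z\ge z$ gives $x_k\le\ga_k\le\ga_{k+1}\le x_{k+1}$. So $x$ is increasing. Also $x_1\cdots x_k\ge\ga_1\cdots\ga_k$, with equality for $k=d$. Hence $X_0\in\cB(I,\ga)$, and clearly $\la(SX_0)=\mu$.

Let $X\in\cK$, $M=S^{1/2}XS^{1/2}$ and $W_k=\gen\{v_1,\dots,v_k\}$. By \eqref{inter} and \eqref{vol},
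\begin{equation}\label{chain}
\sum_{i\le k}\log\la_i(M)\ge\log\det M_{W_k}=\sum_{i\le k}\log\alpha_i+\log\det X_{W_k}\ge z_k .
\end{equation}
The left side is concave in $k$, so it is at least $\hat z_k$. Thus $\mu\prec_{w\log}\la(M)$.

If $X$ is also optimal, then $\la(M)=\mu$, so \eqref{chain} is an equality whenever $\mu_k>\mu_{k+1}$. For these $k$, $W_k$ is the spectral subspace of $M$ for $\mu_1,\dots,\mu_k$. Therefore $M=\sum_i\mu_i\,v_i\otimes v_i$, that is, $X=X_0$.
\end{proof}

Taking $\cK=\cC(A,\ga)$ and $S=Y^{-1}$ with $Y\in\cK$, we get $X_0\le Y$. Hence $\cC(A,\ga)=\cB(A,\ga)+\psd$, and (iv) is the condition stated in the Introduction.

We say that $\cK$ has the \emph{flag property} if, for every chain of subspaces $W_1\subset\dots\subset W_d$ with $\dim W_k=k$, a single $X\in\cK$ minimizes all the functions $X\mapsto\det X_{W_k}$ on $\cK$. This property is invariant under congruence. The converse in Theorem \ref{main} depends on the next result, whose proof is deferred to Section \ref{sec app}.

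\begin{teo}\label{rigid}
Let $d\ge3$, and let $\cK\subseteq\pd$ be a compact set with the flag property. Then \eqref{sand} holds for some $A$ and $\ga$.
\end{teo}

To obtain the flag property we must pass from sums of eigenvalues to products.

\begin{lem}\label{upgrade}
Suppose that for each $S\in\pd$ there is $X(S)\in\cK$ that minimizes $\tr(SX)^p$ on $\cK$ for all $p=1,2,4,8,\dots$, and that $\mu(S)=\la(SX(S))$ is locally Lipschitz in $S$. Then $\mu(S)\prec_{w\log}\la(SY)$ for all $S\in\pd$ and $Y\in\cK$.
\end{lem}

\begin{proof}
By congruence we may assume that $Y=I$. Write $S=e^H$ and $S_t=e^{tH}$. The function $m(t)=\log\mu(S_t)$ is Lipschitz on $[0,1]$. Since $\sum_i\mu_i(I)^p\le d$ for arbitrarily large $p$, the entries of $m(0)$ are nonpositive.

Fix $t\in(0,1)$ at which $m$ is differentiable. Put $X=X(S_t)$, $\mu=\mu(S_t)$ and $M=S_t^{1/2}XS_t^{1/2}$. The function $\tau\mapsto\tr(S_\tau X)^p-\sum_i\mu_i(S_\tau)^p$ is nonnegative and vanishes at $t$, so its derivative vanishes there. As $H$ commutes with $S_t$, this means
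\[
\sum_i\mu_i^p\,m_i'(t)=\tr HM^p,\qquad p=1,2,4,\dots
\]
Let $P_c$ be the spectral projection of $M$ for the eigenvalue $c$. The sequences $(c^p)_p$ for distinct $c>0$ have different growth, so they are linearly independent. Hence
\[
\sum_{i:\,\mu_i=c}m_i'(t)=\tr HP_c\qquad\text{for each } c.
\]
If $\mu_i=\mu_{i+1}$, the nonnegative function $m_i-m_{i+1}$ vanishes at $t$, so $m_i'(t)=m_{i+1}'(t)$. Thus $m'(t)$ is obtained by averaging, in blocks, the diagonal of $H$ in an eigenbasis of $M$. By Schur's theorem, $m'(t)\prec\la(H)$. Integrating over $[0,1]$, we get
\[
\sum_{i\le k}m_i(1)\le\sum_{i\le k}\la_i(H)=\sum_{i\le k}\log\la_i(S),\qquad k\in\I_d. \qedhere
\]
\end{proof}

\begin{pro}\label{univ}
Let $\cK$ be universal, and let $\cK_0$ be the set of its elements of least determinant.
\begin{enumerate}
\item If $X$ is optimal for $S$, then $\la(SX)\prec_{w\log}\la(SY)$ for all $Y\in\cK$. In particular $X\in\cK_0$. Every minimizer of $\tr SY$, or of $\tr(SY)^2$, on $\cK$ is optimal for $S$.
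\item $\cK_0$ is closed in $\mathcal H(d)$, and $\cK\subseteq\cK_0+\psd$.
\item If $\cK$ or $\cK^{-1}$ is bounded, then $\cK_0$ is compact and has the flag property.
\end{enumerate}
\end{pro}

\begin{proof}
1. Let $\mu(S)$ be the common value of $\la(SX)$ for the optimal $X$. Then
\[
\sum_{i\le k}\mu_i(S)=\min_{Y\in\cK}\sum_{i\le k}\la_i(SY).
\]
If $e^{-\varepsilon}S\le S'\le e^{\varepsilon}S$, the values of this minimum at $S$ and $S'$ differ by a factor of at most $e^\varepsilon$. So $\mu$ is locally Lipschitz, and Lemma \ref{upgrade} applies. The last assertion follows from Section \ref{sec maj}, applied to $\log\mu(S)\prec_w\log\la(SY)$ and the functions $e^t$ and $e^{2t}$.

2. Let $Z$ lie in the closure of $\cK$. By item 1 the determinant is bounded away from $0$ on $\cK$, so $Z\in\pd$. Let $X\in\cK_0$ be optimal for $Z^{-1}$. Letting $Y\to Z$ in $\la_1(Z^{-1}X)\le\la_1(Z^{-1}Y)$ gives $X\le Z$. If $Z$ is in the closure of $\cK_0$, then also $\det X=\det Z$, and so $Z=X\in\cK_0$.

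3. The determinant is constant on $\cK_0$, so either hypothesis makes $\cK_0$ bounded. Given a flag, choose an orthonormal basis with $W_k=\gen\{v_1,\dots,v_k\}$, and put $S_t=\sum_i t^i\,v_i\otimes v_i$. As $t\downarrow0$, the operator $t^{-k(k+1)/4}\wedge^kS_t^{1/2}$ tends to the orthogonal projection onto $v_1\wedge\dots\wedge v_k$. Therefore
\[
t^{-k(k+1)/2}\prod_{i\le k}\la_i(S_tY)=t^{-k(k+1)/2}\,\big\|\wedge^k(S_t^{1/2}YS_t^{1/2})\big\|\longrightarrow\det Y_{W_k},
\]
uniformly for $Y\in\cK_0$. By item 1, any limit point of the optimal elements for $S_t$ minimizes all these minors.
\end{proof}

\begin{pro}\label{equiv}
Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{main} are equivalent. If they hold, the optimal element $X(S)$ satisfies
\begin{equation}\label{sun}
X(S\,X(S)\,S)=X(S).
\end{equation}
In particular, if $X(S)=I$, then $X(S^p)=I$ for $p=1,2,4,\dots$
\end{pro}

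\begin{proof}
(i) $\Rightarrow$ (ii). By Proposition \ref{univ}, $X(T)$ is the only minimizer of $\tr TX$ on $\cK$. It depends continuously on $T$. Indeed, if $T_n\to T$, the sequence $X(T_n)$ is bounded, and its limit points lie in $\cK_0$ and minimize $\tr TX$.

Let $\cD$ be the closed convex hull of $\cK$. By concavity of $\log\det$, we have $\cD\subseteq\pd$. Suppose that $Y$ minimizes $\tr TX$ on $\cD$. For $H\in\mathcal H(d)$ and small $t>0$, put $T'=T+tH$. Then
\[
\tr T'(Y-X(T'))\ge0\ge\tr T(Y-X(T')),
\]
so $\tr H(Y-X(T'))\ge0$. Letting $t\to0$ and varying $H$, we get $Y=X(T)$.

Now let $Y$ minimize the coercive function $\tr(SX)^2$ on $\cD$. By the first order condition, $Y$ minimizes $X\mapsto\tr(SYS\,X)$ on $\cD$. Hence $Y=X(SYS)\in\cK$, and then $Y=X(S)$ by Proposition \ref{univ}. This proves \eqref{sun}.

Finally, let $Z\in\cD$ and $S=Z^{-1}$, and normalize by congruence so that $X(S)=I$. For $p=1,2,4,\dots$ we have $X(S^p)=I$, whence $\tr S^p\le\tr S^pZ=\tr S^{p-1}$. Letting $p\to\infty$ gives $S\le I$, that is, $Z\ge X(S)$. Thus $\cK+\psd=\cD+\psd$, which is convex.

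\smallskip
(ii) $\Rightarrow$ (iii) is immediate.

\smallskip
(iii) $\Rightarrow$ (i). Now put $\cD=\cK+\psd$, and let $X(S)\in\cK$ be the common minimizer. It minimizes both functions on $\cD$. By strict convexity of the second one, for $X\in\cD$ we have
\begin{equation}\label{foc}
X=X(S)\iff X\text{ minimizes }Y\mapsto\tr(SXS\,Y)\text{ on }\cD .
\end{equation}
Suppose that $X$ minimizes $\tr TY$ on $\cD$ for some $T\in\pd$, and normalize so that $X=I$. By \eqref{foc}, $I=X(T^{1/2})$, so $I$ minimizes $\tr T^{1/2}Y$. Iterating and passing to the limit, we see that $I$ minimizes $\tr Y$. Undoing the normalization,
\[
\tr X^{-1}(Y-X)\ge0\qquad\text{for all }Y\in\cD .
\]
If $\tr TY$ had a segment of minimizers, the derivative of $\log\det$ along it would therefore vanish at all its interior points. This contradicts strict concavity. So $X(T)$ is the only minimizer of $\tr TY$ on $\cD$, and \eqref{foc} yields \eqref{sun}.

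Normalize again so that $X(S)=I$. Then $I$ minimizes $\tr S^pY$ on $\cD$ for $p=1,2,4,\dots$. This is the first order condition for the convex function $\tr(SY)^p$ at $I$. Hence $X(S)$ minimizes all these functions.

Next let $X'=X(S')$ and $D=X(S)-X'$. Using \eqref{foc} at $S$ and at $S'$, we obtain
\[
\tr(SD)^2\le\tr\big((S'X'S'-SX'S)D\big).
\]
Since $X'$ is locally bounded in $S'$, the map $S\mapsto X(S)$ is locally Lipschitz. By Lemma \ref{upgrade}, $X(S)$ is optimal for $S$. Every optimal element minimizes $\tr(SX)^2$, so there is no other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is contained in Theorem \ref{formula} and Proposition \ref{equiv}. Let $d\ge3$, and let $\cK$ be universal with $\cK$ or $\cK^{-1}$ bounded. By Proposition \ref{univ} and Theorem \ref{rigid}, $\cO(A,\ga)\subseteq\cK_0\subseteq\cC(A,\ga)$. Since $\cK\subseteq\cK_0+\psd$, this gives \eqref{sand}.

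It remains to show that (i) implies $\cB(A,\ga)\subseteq\cK$. Let $Z\in\cB(A,\ga)$ and $S=Z^{-1}$, and normalize by congruence so that $X(S)=I$. Let $W$ be the eigenspace of $S$ for $\theta=\|S\|$, and let $k=\dim W$. For $p=1,2,4,\dots$ the matrix $I$ is optimal for $S^p$. By Proposition \ref{univ}, every $Y\in\cK$ satisfies
\[
1\le\prod_{i\le k}\la_i\big((S/\theta)^{p}\,Y\big)\longrightarrow\det Y_W\qquad(p\to\infty).
\]
Choose $Y\in\cO(A,\ga)$ with equality in \eqref{vol} for this $W$. Then
\[
1\le\det Y_W\le\det Z_W=\theta^{-k},
\]
so $\theta\le1$ and $Z\ge I$. But $I\in\cC(A,\ga)$, and $Z$ has least determinant in this set. Hence $Z=I\in\cK$.
\end{proof}

\subsection{Computation of optimal perturbations}

By \eqref{spec}, Theorems \ref{main} and \ref{formula} translate into the following statement. In view of Example \ref{exa MRS}, it extends \cite[Theorem 5.5]{MRS} and the result of that paper on expansive perturbations.

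\begin{teo}\label{frames}
Let $n\ge d\ge3$. Let $\cV$ be a nonempty set of invertible operators on $\C^d$ with $\sup_{\cV}\|V\|<\infty$ or $\sup_{\cV}\|V^{-1}\|<\infty$, and let $\cK=\{V^*V:V\in\cV\}$. The following are equivalent:
\begin{enumerate}
\item For every frame $\cF$ with $n$ vectors there is $V_0\in\cV$, unique up to a unitary factor on the left, such that $\la(S_{V_0\cdot\cF})\prec_w\la(S_{V\cdot\cF})$ for all $V\in\cV$.
\item $\cB(A,\ga)\subseteq\cK\subseteq\cC(A,\ga)$ for some $A$ and $\ga$.
\end{enumerate}
In this case $V_0^*V_0$ is the matrix \eqref{X0} for $S=S_\cF$, and
\[
P_h(V\cdot\cF)\ge P_h(V_0\cdot\cF)=\sum_{i\in\I_d}h(\mu_i)\qquad\text{for all } V\in\cV,
\]
whenever $h(e^t)$ is increasing and convex in $t$. If $\cK+\psd$ is convex and item 2 fails, there is a frame $\cF$ for which no $V\in\cV$ minimizes both the total energy and the frame potential of $V\cdot\cF$. \qed
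\end{teo}

\begin{cor}\label{cor}
Let $d\ge3$.
\begin{enumerate}
\item Suppose that $\cK$ or $\cK^{-1}$ is bounded, and that $\cK$ lies in a proper real subspace of $\mathcal H(d)$. Then $\cK$ is universal if and only if it has a least element for the operator order.
\item For $r>0$ and $1\le p\le\infty$, the set $\{X\in\pd:\det X=1,\ \|\log X\|_p\le r\}$, defined by the Schatten $p$-norm, is universal if and only if $p=1$ or $p=\infty$.
\item For $c>1$, the set $\{X\in\pd:\det X=1,\ \|X\|\,\|X^{-1}\|\le c\}$ is not universal.
\end{enumerate}
\end{cor}

\begin{proof}
1. A least element is optimal for every $S$. Conversely, assume \eqref{sand}. If $\ga$ is not constant, the differences of elements of $\cO(I,\ga)$ include a nonzero multiple of $v\otimes v-w\otimes w$ for each orthonormal pair $v,w$. These span the traceless selfadjoint matrices. Hence $\cO(I,\ga)$ spans $\mathcal H(d)$, and so does $\cO(A,\ga)$. This is excluded, so $\ga$ is constant and $\ga_1A$ is the least element of $\cK$.

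2 and 3. For $p=1$ and $p=\infty$ the set is $\cB(I,\ga)$, with
\[
\log\ga=(-r/2,0,\dots,0,r/2)\qquad\text{and}\qquad\log\ga=(-r,\dots,-r,r,\dots,r)
\]
respectively; in the second case the middle entry is $0$ if $d$ is odd. Suppose that one of the other sets is universal. By the flag property and unitary invariance, a single $X$ minimizes $\la_d$ and maximizes $\la_1$ on it. The first condition forces $\la_1=\dots=\la_{d-1}$, and the second forces $\la_2=\dots=\la_d$. This follows from strict convexity and symmetry in item 2, and directly in item 3. As $d\ge3$, we get $X=I$, which does not maximize $\la_1$.
\end{proof}

\subsection{The role of the hypotheses}

\begin{rem}[Dimension two]
Let $d=2$. Then $\cK$ is universal if and only if $\cK_0$ is nonempty and closed and $\cK\subseteq\cK_0+\psd$. Necessity is Proposition \ref{univ}. For sufficiency, note that a minimizer of $\tr SX$ on $\cK_0$ is optimal, because positive vectors in $\R^2$ with the same product are ordered for $\prec_{\log}$ by their sums. For instance, $\{\operatorname{diag}(t,1/t):1\le t\le2\}$ is compact and strictly universal. It does not satisfy \eqref{sand}, by the proof of Corollary \ref{cor}, item 1.
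\end{rem}

\begin{rem}[Boundedness]
Let $\cV$ be the group of upper triangular matrices with unit diagonal, and let $d\ge2$. Write $S=UDU^*$ with $U\in\cV$ and $D$ diagonal. By Weyl's inequalities for the triangular matrix $VUD^{1/2}$, we have $\la(D)\prec_{\log}\la(VSV^*)$ for all $V\in\cV$. Comparing traces shows that equality holds only for $V=U^{-1}$. So $\cK$ is strictly universal. However, $\cK^{-1}$ is unbounded, whereas $\cC(A,\ga)^{-1}$ is always bounded. When both $\cK$ and $\cK^{-1}$ are unbounded we have the criterion (iii), but no explicit list.
\end{rem}

Without uniqueness, neither inclusion in \eqref{sand} can be improved, since $\cO(A,\ga)$ and $\cC(A,\ga)$ are both universal. The next result interpolates between \eqref{lid} and Theorem \ref{formula}. Its proof is the classical taut string argument (see \cite{Vei}).

\begin{pro}
Let $\ga,\ga'$ be increasing positive vectors with $\ga'\prec_{\log}\ga$. Then $\cK=\{X\in\pd:\ga'\prec_{\log}\la(A^{-1}X)\prec_{\log}\ga\}$ is universal.
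\end{pro}

\begin{proof}
Assume that $A=I$, and let $S=\sum_i e^{\ell_i}v_i\otimes v_i$ with $\{v_i\}$ orthonormal and $\ell$ decreasing. Put $a=\log\ga$, $b=\log\ga'$ and $x[k]=x_1+\dots+x_k$. The vectors $\log\la\ua(X)$, $X\in\cK$, are the increasing elements of
\[
Q=\{x\in\R^d:\ a[k]\le x[k]\le b[k]\ \text{ for } k\in\I_d\}.
\]
Let $x$ minimize $\|\ell+x\|^2$ on $Q$, and put $\rho=\ell+x$. Varying $x[k]$ alone shows that $x[k]=a[k]$ if $\rho_k>\rho_{k+1}$, and that $x[k]=b[k]$ if $\rho_k<\rho_{k+1}$. As in the proof of Theorem \ref{formula}, it follows that $x$ is increasing. For $y\in Q$ and $f$ convex and differentiable, summation by parts gives
\[
\sum_k f(\ell_k+y_k)-\sum_k f(\rho_k)\ge\sum_{k<d}\big(f'(\rho_k)-f'(\rho_{k+1})\big)\big(y[k]-x[k]\big)\ge0 .
\]
Hence $\rho\prec\ell+y$. By \eqref{lid}, $\sum_i e^{x_i}v_i\otimes v_i$ is optimal for $S$.
\end{proof}

We do not list all the universal sets between the two bounds in \eqref{sand}. The following construction, which involves an arbitrary continuous function, shows how flexible they are.

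\begin{exa}
Let $\ga$ be nonconstant with product $1$, and let $\cB=\cB(I,\ga)$. Choose $\varepsilon>0$ such that every $X\in\pd$ with $\det X=1$ and $\|X\|\le1+\varepsilon$ is interior to $\cB$, relative to $\{\det=1\}$. Given a continuous function $r$ from the unit sphere to $(1,1+\varepsilon]$, put
\[
\Omega=\{X\in\cB:\ \ip{Xx}x<r(x)\text{ for all unit vectors }x\}.
\]
Then $\cB\setminus\Omega$ is universal. To see this, scale $S$ so that $\det S=1$, and let $Z=S^{-1}$.

Suppose that $Z\notin\Omega$. The optimal element of $\cB$ is $Z$ if $\mu$ is constant, and otherwise it lies on the relative boundary of $\cB$, by the proof of Theorem \ref{formula}. In both cases it is outside $\Omega$.

Suppose that $Z\in\Omega$, and let $\theta=\min_x r(x)/\ip{Zx}x>1$ be attained at $x_0$. Each $Y\in\cB\setminus\Omega$ has $\la_1(SY)\ge\theta$ and $\det SY=1$. Hence
\[
\nu=(\theta,\theta^{-1/(d-1)},\dots,\theta^{-1/(d-1)})\prec_{\log}\la(SY).
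\]
The matrix $X\in\pd$ with $\la(SX)=\nu$ and $Xx_0=\theta Zx_0$ satisfies $X\le\theta Z$ and $\ip{Xx_0}{x_0}=r(x_0)$. So it lies in $\cB\setminus\Omega$, and it is optimal.
\end{exa}

\section{Appendix -- rigidity of principal minors}\label{sec app}

In this section we prove Theorem \ref{rigid}. Let $\PP$ be the projective plane of $\C^3$, with its unitarily invariant measure. For $x,y\in\PP$, the number $|\ip xy|$ is computed with unit representatives, and $y^\perp$ is regarded as a projective line.

We use the fundamental theorem of projective geometry \cite[Chapter II]{Art}: a bijection of $\PP$ that maps lines onto lines is induced by a semilinear bijection of $\C^3$. If the bijection of $\PP$ is continuous, so is the associated automorphism of $\C$, and then the semilinear map is linear or conjugate linear.

\begin{lem}\label{proj}
Let $D,E\subseteq\PP$ have full measure, and let $\xi:D\to\PP$ and $\eta:E\to\PP$ be continuous. Suppose that, for some $c>0$ and all $x\in D$ and $y\in E$,
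\begin{gather}
x\perp y\ \Longrightarrow\ \xi(x)\perp\eta(y),\label{P1}\\
|\ip{\xi(x)}x|\ge c\qquad\text{and}\qquad|\ip{\eta(y)}y|\ge c.\label{P2}
\end{gather}
Then $\xi$ is induced by a linear map $L$ of $\C^3$ such that $\ip{Lx}x\ne0$ for all $x\neq0$.
\end{lem}

\begin{proof}
\emph{Step 1: both maps extend continuously to $\PP$.}
Call $x\in\PP$ \emph{$\xi$-regular} if $\xi(x')$ has a limit as $x'\to x$ in $D$, and denote this limit by $\xi(x)$. Define $\eta$-regular points in the same way. The points of $D$ are $\xi$-regular, those of $E$ are $\eta$-regular, and \eqref{P2} holds at regular points.

By Fubini's theorem, the set $D'$ of those $x\in D$ for which $E\cap x^\perp$ is dense in $x^\perp$ has full measure, so it is dense. Let $u$ be a cluster value of $\xi$ at a point $x\in\PP$. Since $\xi$ is continuous on $D$, we can write $u=\lim\xi(x_n)$ with $x_n\in D'$ and $x_n\to x$. Given $y\in x^\perp$, we can choose $y_n\in E\cap x_n^\perp$ with $y_n\to y$. By \eqref{P1},
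\begin{equation}\label{clus}
u\perp\eta(y)\qquad\text{for every $\eta$-regular } y\in x^\perp .
\end{equation}

Suppose that the $\eta$-regular points are dense in $x^\perp$. Then $\eta$ does not take a constant value $v$ on them: the line $x^\perp$ contains a point orthogonal to $v$, and nearby regular points would violate \eqref{P2}. So \eqref{clus} determines $u$, and by compactness $x$ is $\xi$-regular. Symmetrically, $y$ is $\eta$-regular whenever the $\xi$-regular points are dense in $y^\perp$.

Now let $x\in\PP$ be arbitrary. The lines through $x$ are the lines $y^\perp$ with $y\in x^\perp$. By Fubini's theorem, almost all of them meet $D$ in a dense subset. Hence almost every $y\in x^\perp$ is $\eta$-regular, and therefore $x$ is $\xi$-regular. By symmetry, every point is also $\eta$-regular. The extended maps are continuous and satisfy \eqref{P2}. By \eqref{clus}, they satisfy \eqref{P1}.

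\smallskip
\emph{Step 2: both maps are injective.}
Suppose that $\eta(y)=\eta(y')=v$ with $y\ne y'$. Put $\ell=y^\perp$ and $\ell'=y'^\perp$. The open set $\Omega=\{z\in\PP:\xi(z)\not\perp v\}$ contains $v$ by \eqref{P2}, and it misses $\ell\cup\ell'$ by \eqref{P1}.

Let $w^\perp$ be a line that meets $\Omega$. Then $\eta(w)\ne v$ by \eqref{P1}. If this line meets $\ell$ at $a$ and $\ell'$ at $a'$, then $\xi(a)$ and $\xi(a')$ are both orthogonal to $v$ and to $\eta(w)$. Hence $\xi(a)=\xi(a')$.

Fix $a\in\ell\setminus\ell'$, and let $a'$ be the point where the line through $a$ and $v$ meets $\ell'$. For $b\in\ell$ close to $a$, the line through $b$ and $a'$ still meets $\Omega$, so $\xi(b)=\xi(a')$. Thus $\xi$ is locally constant on the connected set $\ell\setminus\ell'$, and hence constant on $\ell$. This contradicts \eqref{P2}, since $\ell$ contains a point orthogonal to the constant value. So $\eta$ is injective, and by symmetry so is $\xi$.

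\smallskip
\emph{Step 3: conclusion.}
By invariance of domain, $\xi$ is a homeomorphism of $\PP$, and it maps each line $y^\perp$ onto the line $\eta(y)^\perp$. It is therefore induced by a linear or conjugate linear map $L$. By \eqref{P2}, $\ip{Lx}x\ne0$ for $x\ne0$. If $L$ were conjugate linear, $x\mapsto\overline{\ip{Lx}x}$ would be a complex quadratic form on $\C^3$, and such a form has a nontrivial zero. So $L$ is linear.
\end{proof}

\begin{pro}\label{form}
Under the hypotheses of Theorem \ref{rigid}, there is $A\in\pd$ such that
\[
q(x):=\min_{X\in\cK}\ip{Xx}x=\ip{Ax}x\qquad\text{for all }x\in\C^d .
\]
\end{pro}

\begin{proof}
It suffices to show that $q$ is a Hermitian form on every subspace $U$ of dimension three, for then its polarization is sesquilinear on $\C^d$. The set $\{X_U:X\in\cK\}$ is compact and has the flag property, because flags of $U$ extend to flags of $\C^d$. So we may assume that $d=3$. Put
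\[
\tilde q(y)=\min_{X\in\cK}\ \det X\cdot\ip{X^{-1}y}y .
\]
For a unit vector $y$, the quantity being minimized is $\det X_{y^\perp}$.

The functions $q$ and $\tilde q$ are locally Lipschitz, and both are multiplied by $|z|^2$ when the argument is multiplied by $z\in\C$. By Rademacher's theorem, their points of real differentiability define sets $D,E\subseteq\PP$ of full measure. Suppose that $q$ is differentiable at $x$ and that $X$ attains $q(x)$. Then $\ip{X\,\cdot}{\cdot}-q$ has a minimum at $x$, so
\[
dq_x(h)=2\re\ip{Xx}h .
\]
In particular, $Xx$ does not depend on the choice of the minimizer $X$. We define $\xi:D\to\PP$ by $\xi(\C x)=\C\,Xx$. This map is continuous, since $\cK$ is compact and limits of minimizers are minimizers. In the same way we define $\eta:E\to\PP$ by $\eta(\C y)=\C\,X^{-1}y$, where $X$ attains $\tilde q(y)$.

Condition \eqref{P2} holds with $c=\min_{X\in\cK}\la_3(X)/\la_1(X)$. If $x\perp y$, the flag property for $\C x\subset y^\perp\subset\C^3$ provides one $X$ that attains both $q(x)$ and $\tilde q(y)$. Since $\ip{Xx}{X^{-1}y}=\ip xy=0$, condition \eqref{P1} holds as well.

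Let $L$ be given by Lemma \ref{proj}. At points of differentiability $Xx$ is a multiple of $Lx$, so $Xx=q(x)\,Lx/\ip{Lx}x$. Hence
\begin{equation}\label{grad}
d(\log q)_x(h)=2\re\frac{\ip{Lx}h}{\ip{Lx}x}
\end{equation}
almost everywhere. The right side is smooth on $\C^3\setminus\{0\}$, and $\log q$ is locally Lipschitz there. So $q$ is smooth on this set and \eqref{grad} holds at every point of it.

Take nonzero $x,h$ with $\ip{Lh}x=0$, and let $u(z)=\log q(x+zh)$ for small $z\in\C$. By \eqref{grad},
\[
\frac{\partial u}{\partial\bar z}=\frac{\ip{L(x+zh)}h}{\ip{L(x+zh)}{x+zh}},
\qquad\text{so that}\qquad
\frac{\partial^2u}{\partial z\,\partial\bar z}(0)=\frac{\ip{Lh}h}{\ip{Lx}x}.
\]
The last number is real, because $u$ is real. Given nonzero $h$ and $h'$, some $x\ne0$ is orthogonal to both $Lh$ and $Lh'$. Therefore $\ip{Lh}h/\ip{Lh'}{h'}$ is real.

After multiplying $L$ by a scalar, which does not affect \eqref{grad}, the form $\ip{Lx}x$ is thus real. As it has no nontrivial zeros, we may take $L$ positive definite. Then \eqref{grad} says that $\log q(x)-\log\ip{Lx}x$ is constant.
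\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Proposition \ref{form} and a congruence, we may assume that $q(x)=\|x\|^2$. Then every $X\in\cK$ satisfies $X\ge I$, and $Xx=x$ whenever $X$ attains $q(x)$. Put
\[
g(W)=\min_{X\in\cK}\det X_W .
\]
We claim that $g(W)$ depends only on $k=\dim W$.

Let $k<d$ and $\dim W'=k-1$, and let $x,z$ be orthonormal vectors in $W'^\perp$. Put
\[
x_t=x\cos t+z\sin t,\qquad W(t)=W'\oplus\C x_t,\qquad \phi(t)=g(W(t)).
\]
The function $\phi$ is Lipschitz. Fix $t$, and apply the flag property to a flag that contains $\C x_t$ and $W(t)$. We obtain $X\in\cK$ with $Xx_t=x_t$ and $\det X_{W(t)}=\phi(t)$. As $\tau\to t$,
\[
\ip{Xx_\tau}{x_\tau}=1+O(|\tau-t|^2),\qquad \ip{Xx_\tau}w=O(|\tau-t|)\quad\text{for } w\in W'.
\]
Expanding the determinant gives
\[
\phi(\tau)\le\det X_{W(\tau)}=\phi(t)+O(|\tau-t|^2).
\]
So $\phi'=0$ wherever it exists, and $\phi$ is constant. Two $k$-dimensional subspaces that meet in dimension $k-1$ lie on such a curve, and any two are joined by a finite chain of such pairs. This proves the claim.

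Write $g(W)=\ga_1\cdots\ga_k$ for $\dim W=k$. By \eqref{inter}, every $X\in\cK$ satisfies $\prod_{i\le k}\la_i\ua(X)\ge\ga_1\cdots\ga_k$. Let $\{v_i\}$ be any orthonormal basis, and let $X\in\cK$ be given by the flag property for $W_k=\gen\{v_1,\dots,v_k\}$. Then
\[
\ga_1\cdots\ga_k=\det X_{W_k}\ge\prod_{i\le k}\la_i\ua(X)\ge\ga_1\cdots\ga_k,\qquad k\in\I_d .
\]
Hence $\ga=\la\ua(X)$ is increasing. By the case of equality in \eqref{inter}, $X=\sum_i\ga_i\,v_i\otimes v_i$. Since the basis was arbitrary, $\cO(I,\ga)\subseteq\cK\subseteq\cC(I,\ga)$.
\end{proof}

\end{document}
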